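\documentclass{article}
\usepackage{amsthm,amsmath,amssymb,enumerate,tikz}
\usepackage[margin=1in]{geometry}

\newtheorem{lem}{Lemma}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\haf}{haf}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{The Zeros of Monotone Hafnians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a real symmetric $2n\times 2n$ matrix whose rows weakly decrease. Haglund's Monotone Hook Hafnian Conjecture says that $\haf(zJ+A)$, the weighted hit polynomial for perfect matchings, has only real zeros. We prove two asymptotic forms of this conjecture. First, for every such matrix with entries in $[0,1]$, all the zeros lie within $O(n^{-1/250})$ of the real interval $[-1,0]$. Second, for the matrices sampled from any bounded symmetric monotone function of two variables, all but $o(n)$ of the $n$ zeros are exactly real. The function need not be continuous or strictly monotone. Both proofs rest on a scaling of $zJ+A$ to a complex matrix whose row sums and operator norm all equal $1$. The conjecture itself remains open.
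\end{abstract}

\section{Introduction}
\label{sec:in}

The hit polynomial of a board, which goes back to Kaplansky and Riordan~\cite{kr}, counts full rook placements by the number of rooks that land on the board. For Ferrers boards it is controlled by the product formula of Goldman, Joichi, and White~\cite{gjw}, and Haglund, Ono, and Wagner~\cite{how} proved that its zeros are real. Briggs and Remmel~\cite{br} extended hit numbers to $m$-level rook placements. Barrese, Loehr, Remmel, and Sagan~\cite{blrs} then showed bijectively that these numbers depend only on the $m$-level rook equivalence class of a Ferrers board. Levels lead naturally to weights. If a Ferrers board has $a_{pj}$ cells in level $p$ and column $j$, then $A=(a_{pj})$ has monotone rows and columns, and the $m$-level hit polynomial is $\per(mJ+(t-1)A)$, where $J$ is the matrix of all ones. It was conjectured in~\cite{how} that $\per(zJ+A)$ has only real zeros whenever the columns of $A$ weakly decrease. This was proved by Br\"and\'en, Haglund, Visontai, and Wagner~\cite{bhvw}.

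There is a parallel rook theory, developed by Haglund and Remmel~\cite{hr}, in which perfect matchings replace permutations and hafnians replace permanents. In 2000 Haglund~\cite{h} conjectured that $\haf(zJ+A)$ has only real zeros for every symmetric monotone $A$. This is the Monotone Hook Hafnian Conjecture. He proved it for threshold graphs, which is the case of entries $0$ and $1$, and Visontai~\cite{v} gave a multivariate refinement of that case. We know of no published result that applies to general weights. The proof in~\cite{bhvw} passes from zeros and ones to general weights one column at a time. That step is not available for hafnians, because changing a column also changes a row.

We do not prove the full conjecture. Our goal is to show that all the zeros are nearly real for arbitrary bounded weights, and that nearly all of them are real for every limit shape. Section~\ref{sec:scale} constructs a canonical complex scaling of $zJ+A$, and from it a probability measure on $[-1,0]$. Section~\ref{sec:strip} gives an asymptotic formula for the hafnian away from this interval, and so a zero-free region (Theorem~\ref{strip}). In Section~\ref{sec:real} we take the scaling down to the interval itself and count sign changes. Section~\ref{sec:all} accounts for the remaining zeros, which are multiple, and proves that all but $o(n)$ zeros are real (Theorem~\ref{main} and Corollary~\ref{kernel}). We end in Section~\ref{sec:open} with an application to matching polynomials and some questions.

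Our scaling is a complex relative of Sinkhorn's~\cite{s}. The asymptotic formula has the same form as McCullagh's formula~\cite{mc} for the permanent of a non-negative doubly stochastic matrix, which Divoux and Wang~\cite{dw} rederived from a Gaussian expectation. Yi~\cite{y} has combined scaling with Gaussian truncation to approximate hafnians of dense graphs, and Barvinok~\cite{ba} showed that hafnians of complex matrices close to $J$ do not vanish. Our matrices can be far from non-negative. The main new point is that monotonicity supplies a scaling and a spectral gap anyway.

Throughout, $N=2n$. The \emph{hafnian} of a symmetric $N\times N$ matrix $B$ is
$$
\haf(B)=\sum_{\pi}\ \prod_{\{i,j\}\in\pi}b_{ij},
$$
where $\pi$ ranges over the perfect matchings of $\{1,\dots,N\}$. A real symmetric matrix $A$ is \emph{monotone} if $a_{ij}\ge a_{i+1,j}$ for all $i<N$ and all $j$. We study the polynomial
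$$
H_A(z)=\haf(zJ+A),
$$
which has degree $n$. See Figure~\ref{board} for the connection with boards. The diagonal of $A$ does not affect $H_A$. An array that is only given above the diagonal, with weakly decreasing rows and columns, extends to a monotone matrix by setting $a_{ii}=a_{i,i+1}$ and $a_{NN}=a_{N-1,N}$. An increasing affine change of the entries only changes $z$ affinely. So unless we say otherwise, \emph{$A$ is monotone with entries in $[0,1]$}.

\begin{figure}
\begin{center}
\begin{tikzpicture}[scale=.55]
\fill[lightgray] (2,-1) rectangle (6,0);
\fill[lightgray] (3,-2) rectangle (5,-1);
\foreach \r in {1,...,5}{
  \draw (\r+1,-\r) grid (7,1-\r);
  \draw (7.5,.5-\r) node{$\r$};}
\foreach \c in {2,...,6} \draw (\c+.5,.5) node{$\c$};
\draw (5.5,-.5) node{$R$};
\draw (3.5,-1.5) node{$R$};
\draw (6.5,-3.5) node{$R$};
\end{tikzpicture}
\caption{\label{board} The matching $\{1,5\},\{2,3\},\{4,6\}$ hits the shaded board twice. If $A$ is $1$ on the shaded cells and $0$ on the others, it contributes $z(z+1)^2$ to $H_A(z)$.}
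\end{center}
\end{figure}

We write $\one$ for the vector of all ones and $\av{f_i}=N^{-1}\sum_i f_i$, always averaging over the index $i$. The Euclidean and operator norms are $\|\cdot\|$. The singular values of a matrix are $\sigma_1\ge\sigma_2\ge\cdots$, and their sum is the trace norm $\|\cdot\|_{\tr}$. By Takagi's theorem~\cite{hj}, every complex symmetric $P$ can be written as $VV^T$, where the columns of $V$ are orthogonal in the Hermitian sense and have squared norms $\sigma_1,\sigma_2,\dots$ in that order. We call $V$ a \emph{Takagi factor} of $P$.

\section{Scaling a monotone matrix}
\label{sec:scale}

\subsection{The spectral gap}

Given $z\in\mathbb{C}$, let $B=zJ+A$ and let $d$ be the distance from $z$ to $[-1,0]$. Thus $d\le|b_{ij}|\le 1+d$. Given positive weights $w_1,\dots,w_N$, put
$$
W=\diag(w_i),\qquad S=\sum_i w_i,\qquad M=W^{1/2}BW^{1/2},\qquad \alpha_j=\frac1S\sum_i w_ia_{ij}.
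$$
Define matrices $T$ and $R=W^{1/2}TW^{1/2}$ by
\begin{equation}\label{T}
T_{jk}=\sum_i w_i(a_{ij}-\alpha_j)(a_{ik}-\alpha_k)
=\frac1{2S}\sum_{i,l}w_iw_l(a_{ij}-a_{lj})(a_{ik}-a_{lk}).
\end{equation}
The first expression shows that $T$ is positive semidefinite and that $T_{jk}\le S/4$. The second shows that $T_{jk}\ge0$, which is Chebyshev's sum inequality. Let $\rho_1\ge\rho_2$ be the two largest eigenvalues of $R$.

\begin{lem}\label{gap}
The singular values of $M$ satisfy $\sigma_2^2\le\rho_1$ and $\sigma_3^2\le\rho_2$. If $d>0$, then $\sigma_1^2\ge(1+4d^2)\rho_1$ and $\sigma_1>\sigma_2$.
\end{lem}

\begin{proof}
Expanding $\sum_i w_i(\bar z+a_{ij})(z+a_{ik})$ gives
\begin{equation}\label{rankone}
M^*M=R+\xi\xi^*,\qquad\text{where }\xi_j=\sqrt{Sw_j}\,(\bar z+\alpha_j).
\end{equation}
The first two inequalities follow by interlacing. Since $R$ has non-negative entries, it has a non-negative unit eigenvector $\phi$ for $\rho_1$. Put $s=\sum_j\sqrt{w_j}\phi_j>0$. Then $\rho_1\le Ss^2/4$. Any convex combination of the numbers $z+\alpha_j$ has modulus at least $d$, so $|\xi^*\phi|^2\ge Ss^2d^2$. Therefore $\sigma_1^2\ge\rho_1+Ss^2d^2$, which gives the other two claims.
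\end{proof}

\subsection{The principal scaling}

\begin{defn}
A \emph{scaling at $z$} is a vector $x\in\mathbb{C}^N$ such that $x_i(Bx)_i=1$ for all $i$. Equivalently, the symmetric matrix $P=(x_ib_{ij}x_j)$ satisfies $P\one=\one$. The scaling is \emph{principal} if $\|P\|=1$.
\end{defn}

To any scaling we attach the quantities
$$
w_i=|x_i|^2,\qquad u_i=\frac{x_i}{|x_i|},\qquad X=\sum_i x_i,\qquad y_i=Xx_i,\qquad G=\av{y_i}=\frac{X^2}{N},\qquad \Pi=\prod_i\frac1{x_i}.
$$
The matrix $M$ formed with these weights has the same singular values as $P$. Also $|G|\le S$, and
\begin{equation}\label{HP}
H_A(z)=\Pi\cdot\haf(P).
\end{equation}
The scaling equations say that $\bar x=WBx$, or $Mu=\bar u$. Hence $M^*Mu=u$ and $\xi^*u=S^{-1/2}\sum_iw_i(Bx)_i=\bar X/\sqrt S$. Now~\eqref{rankone} gives
\begin{equation}\label{yeq}
u^*(I-R)u=\frac{|X|^2}{S}\qquad\text{and}\qquad y-WTy=|X|^2\,W(\bar z\one+\alpha).
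\end{equation}
If a scaling depends differentiably on $z$, then $\zeta_i=x_i'/x_i$ satisfies $(I+P)\zeta=-y$. Summing the coordinates of this equation, we obtain
\begin{equation}\label{logder}
\Pi'/\Pi=nG.
\end{equation}

\begin{lem}\label{exist}
If $d>0$ then there is a principal scaling at $z$. It is unique up to sign, and locally it is an analytic function of $z$.
\end{lem}

\begin{proof}
We have $\sigma_1(M)\ge d\max_i w_i$, so $\sigma_1(M)$ attains a minimum on the set of weights with product $1$. At the minimum choose a unit vector $v$ with $Mv=\sigma_1\bar v$, using Takagi's theorem. By Lemma~\ref{gap}, $\sigma_1$ is a smooth function of $w$. With $v$ held fixed, $\re(v^TMv)$ touches this function from below, so $w_i\,\partial\sigma_1/\partial w_i=\sigma_1|v_i|^2$. By Lagrange multipliers, $|v_i|^2=1/N$ for all $i$. Thus $x_i=v_i\sqrt{Nw_i/\sigma_1}$ is a principal scaling.

For a principal scaling, $P\one=P^*\one=\one$ and $\sigma_2<1$. So $\|Pt\|\le\|t\|$, with equality only for multiples of $\one$. Suppose $(t_ix_i)$ is a second principal scaling, and let $t'=(1/t_i)$. Then $Pt=t'$, so $\|t'\|\le\|t\|$. Exchanging the two scalings gives the reverse inequality. Thus $t$ is a multiple of $\one$, and $t=\pm\one$.

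Finally, $\|P-J/N\|=\sigma_2<1$, so $I+P$ is invertible. This is the Jacobian of the scaling equations in the variables $\log x_i$. The implicit function theorem gives an analytic family of scalings near $z$. These are principal because the inequality $\|P-J/N\|<1$ persists.
\end{proof}

We next show that the scaled matrix has small entries.

\begin{lem}\label{bounds}
Let $d>0$ and $\delta=\min(d,1)$. The principal scaling satisfies
$$
S\le 1/d\qquad\text{and}\qquad(1+d)Nw_j\le5\delta^{-4}\quad\text{for all $j$}.
$$
Moreover, each $y_j$ is a positive multiple of a number in $\bar z+[0,1]$.
\end{lem}

\begin{proof}
By Lemma~\ref{gap} we have $\rho_1\le1/(1+4d^2)$, so~\eqref{yeq} gives
\begin{equation}\label{Xlow}
|X|^2\ge NS\cdot\frac{4d^2}{1+4d^2}.
\end{equation}
The matrix $WT$ is similar to $R$, so $y=|X|^2\sum_{k\ge0}(WT)^kW(\bar z\one+\alpha)$. This expresses $y_j$ as a non-negative combination of the numbers $\bar z+\alpha_l$, with coefficients summing to at least $|X|^2w_j$. That proves the last claim. It also shows that $|X|^2=|\sum_jy_j|\ge d|X|^2S$, and that $|X|\sqrt{w_j}=|y_j|\ge d|X|^2w_j$. So $S\le1/d$ and $w_j\le d^{-2}|X|^{-2}$. Since $1=\|M\|\le(1+d)S$, inequality~\eqref{Xlow} yields
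$$
(1+d)Nw_j\le\frac{(1+d)^2(1+4d^2)}{4d^4}\le5\delta^{-4}.\qedhere
$$
\end{proof}

The next lemma uses the classical dyadic decomposition of a triangular matrix.

\begin{lem}\label{trace}
Every scaling satisfies $\|P\|_{\tr}\le(|z|+1+\log_2N)\max_jNw_j$.
\end{lem}

\begin{proof}
It suffices to prove $\|A\|_{\tr}\le N(1+\log_2N)$. As $A$ is the average of the indicator matrices of its sets $\{a_{ij}>t\}$ for $0<t<1$, we may assume that $a_{ij}=1$ for $i-1<r_j$ and $a_{ij}=0$ otherwise, where $0\le r_j\le N$. Sort the ones by the leading binary digit at which $i-1$ and $r_j$ differ. For a fixed digit they form rectangles, one for each common prefix, with disjoint sets of rows and of columns. A $k\times l$ rectangle has trace norm $\sqrt{kl}\le(k+l)/2$. So each digit contributes at most $N$.
\end{proof}

\subsection{The measure $\mu_A$}

The quantities $G$ and $\Pi$ do not depend on the sign of $x$. So the principal scaling makes them analytic functions on $\mathbb{C}\setminus[-1,0]$.

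\begin{thm}\label{measure}
There is a probability measure $\mu_A$ on $[-1,0]$ such that, for $z\notin[-1,0]$,
$$
G(z)=\int\frac{d\mu_A(t)}{z-t}\qquad\text{and}\qquad\Pi(z)=N^n\exp\Big(n\int\log(z-t)\,d\mu_A(t)\Big).
$$
In particular,
\begin{equation}\label{potential}
\av{\log(Nw_i)}=-\int\log|z-t|\,d\mu_A(t).
\end{equation}
\end{thm}

\begin{proof}
By Lemma~\ref{bounds}, $G$ maps the upper half-plane to the lower one and is real on $\mathbb{R}\setminus[-1,0]$. We have $1/y_j=z+(Ax)_j/X$ and $|(Ax)_j|\le\sqrt{NS}$. So~\eqref{Xlow} gives $1/y_j=z+O(1)$ as $z\to\infty$, and $zG\to1$. Nevanlinna's representation theorem now gives $\mu_A$. The formula for $\Pi$ follows from~\eqref{logder}, because $\Pi=(NG)^n/\prod_jy_j\sim N^nz^n$ at infinity.
\end{proof}

For example, let $a_{ij}=1$ when $i,j\le n$ and $a_{ij}=0$ otherwise. Solving for a scaling which is constant on each half of the indices gives
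$$
G(z)=\frac1{2z}+\frac1{2\sqrt{z(z+1)}}.
$$
So half of $\mu_A$ is an atom at $0$ and the other half is an arcsine law. We will have to deal with both kinds of behavior.

\section{A zero-free region}
\label{sec:strip}

From now on $N$ is sufficiently large, and we put $L=N^{1/50}$ and $\tau=2L^{-1/2}$.

\subsection{Hafnians as Gaussian integrals}

Let $V$ be a Takagi factor of $P$, and let $\Gamma$ be a standard Gaussian vector in $\mathbb{R}^N$. Wick's formula says that $\haf(P)=\E\prod_i(V\Gamma)_i$. Suppose a real vector $\gamma^0$ satisfies $V\gamma^0=\one$ and $V^T\one=\gamma^0$, so that $\|\gamma^0\|^2=N$. Translating by $\gamma^0$, we obtain for any measurable $\Omega\subseteq\mathbb{R}^N$
\begin{equation}\label{shift}
\E\Big[\prod_i(V\Gamma)_i\,;\ \Gamma\in\gamma^0+\Omega\Big]=e^{-n}\,\E\big[f(Y)\,;\ \gamma\in\Omega\big],
\qquad f(Y)=\prod_i(1+Y_i)e^{-Y_i}.
\end{equation}
Here $\gamma$ is again a standard Gaussian vector and $Y=V\gamma$. When $\|P\|\le1$ and $I+P$ is invertible, let
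$$
\Delta(P)=\prod_\lambda(1+\lambda)^{-1/2},
$$
where $\lambda$ ranges over the eigenvalues of $P$ and the square roots are principal.

\begin{lem}\label{gauss}
Let $r\in\{1,2\}$ and write $Y=Y'+Y''$, where $Y'$ is the contribution of $\gamma_1,\dots,\gamma_r$. Suppose that
\begin{enumerate}[(i)]
\item $|P_{ij}|\le L/N$ for all $i,j$, and $\|P\|_{\tr}\le L$;
\item $\sigma_1=\dots=\sigma_r=1$ and $\sigma_{r+1}\le1-\tau$;
\item $\Omega$ contains every $\gamma$ with $\|Y\|\le N^{1/20}$, and $\sum_i(|1+Y_i'|-1)^2\ge\tau\|Y'\|^2$ on $\Omega$.
\end{enumerate}
Then $\|(I+P)^{-1}\|\le2L$, and $\E[f(Y);\gamma\in\Omega]=\Delta(P)\big(1+O(N^{-1/10})\big)$ with an absolute implied constant.
\end{lem}

\begin{proof}
\emph{Step 1: a majorant.} We have $2\log|f(Y)|=\|Y\|^2-\Psi$, where $\Psi=\sum_i\psi(|1+Y_i|)$ and $\psi(t)=t^2-1-2\log t\ge(t-1)^2$. Thus $\Psi\ge0$, and by (iii) we have $\Psi\ge\frac\tau2\|Y'\|^2-\|Y''\|^2$ on $\Omega$. Apply the latter bound to $\frac\tau2\Psi\le\Psi$. This shows that, on $\Omega$,
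$$
|f(Y)|\le\omega:=\exp\Big(\frac12\sum_js_j\gamma_j^2\Big),
$$
where $s_j=1-\tau^2/4$ for $j\le r$ and $s_j=(1+\tau/2)\sigma_j$ for $j>r$. Note that $s_j\le1-1/L$ and $\sum_js_j\le2L$. With $p=1+1/(2L)$ we have $ps_j\le1-1/(2L)$, so
\begin{equation}\label{omega}
\E\,\omega^p=\prod_j(1-ps_j)^{-1/2}\le e^{3L^2}.
\end{equation}
Applying $|f|\le\omega$ at $\varepsilon\gamma$ and letting $\varepsilon\to0$, we also get $|e^{-Y^TY/2}|\le\omega$ for every $\gamma$.

\emph{Step 2: the quadratic term.} By the last inequality, the real part of the symmetric matrix $Q=I+V^TV$ is at least $I/L$. So $\|Q^{-1}\|\le L$. Put $\tilde P=VQ^{-1}V^T$. Then $(I+P)^{-1}=I-\tilde P$ has norm at most $2L$. Also $\|\tilde P\|_{\tr}\le L^2$, and each row of $\tilde P=P(I+P)^{-1}$ has norm at most $2L^2/\sqrt N$. Let $\tilde Y=\tilde V\gamma$ for a Takagi factor $\tilde V$ of $\tilde P$. The formula for the moments of a Gaussian integral with matrix $Q$ gives
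\begin{equation}\label{tilt}
\E\big[e^{-Y^TY/2}\Phi(Y)\big]=\Delta(P)\,\E\,\Phi(\tilde Y)
\end{equation}
for every polynomial $\Phi\in\mathbb{C}[Y_1,\dots,Y_N]$.

\emph{Step 3: tails.} Call a vector \emph{small} if its norm is at most $N^{1/20}$ and its coordinates have modulus at most $N^{-1/5}$. We have $VV^*=(PP^*)^{1/2}$. So $\E\|Y\|^2=\|P\|_{\tr}\le L$, and $\E|Y_i|^2$ is at most the norm of the $i$th row of $P$, which is at most $L/\sqrt N$. The same holds for $\tilde Y$ with $2L^2$ in place of $L$. A centered Gaussian vector $Z$ with $\E\|Z\|^2\le v$ satisfies $\E\exp(\|Z\|^2/4v)\le\sqrt2$. Since $N^{1/10}=L^5$, it follows that
\begin{equation}\label{tails}
\Pr(Y\text{ is not small})\le e^{-L^4/5}\qquad\text{and}\qquad\Pr(\tilde Y\text{ is not small})\le e^{-L^3/9}.
\end{equation}
It also follows that $(\E\|Y\|^k)^{1/k}$ and $(\E\|\tilde Y\|^k)^{1/k}$ are $O(L\sqrt k)$ for $k\ge1$.

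\emph{Step 4: truncation.} Let $F(Y)=f(Y)e^{Y^TY/2}$, and let $\Phi$ be the sum of the terms of degree less than $D=\lceil3L^2\rceil$ in its Taylor series. If $Y$ is small and $|s|\le4$, then $\log F(sY)=O(\sum_i|Y_i|^3)=O(N^{-1/10})$. So Cauchy's estimates in $s$ give
\begin{equation}\label{small}
\Phi(Y)=1+O(N^{-1/10})\qquad\text{and}\qquad|F(Y)-\Phi(Y)|\le4^{-D}\qquad\text{for small $Y$}.
\end{equation}
For all $Y$ we have $|F(Y)|\le e^{\|Y\|^2}$. Cauchy's estimates on the circle $|s|=1/(1+\|Y\|)$ then give $|\Phi(Y)|\le e(2+\|Y\|)^D$. Hence, with $k=4L+2$, we have $\E(1+|\Phi(Y)|)^k\le N^{Dk}$, and likewise for $\tilde Y$.

Now split according to whether $Y$ is small. Since $1/p+2/k=1$, H\"older's inequality together with \eqref{omega}, \eqref{tails} and~\eqref{small} gives
$$
\Big|\E[f(Y);\gamma\in\Omega]-\E\big[e^{-Y^TY/2}\Phi(Y)\big]\Big|
\le e^{3L^2}\Big(4^{-D}+N^De^{-L^4/(5k)}\Big)\le e^{-L^2}.
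$$
Similarly $\E\,\Phi(\tilde Y)=1+O(N^{-1/10})+O(N^De^{-L^3/18})$, and the last term is negligible. Finally $|\Delta(P)|\ge e^{-\|P\|_{\tr}/2}\ge e^{-L/2}$. The lemma now follows from~\eqref{tilt}.
\end{proof}

\subsection{The asymptotic formula}

We can now prove our first main theorem.

\begin{thm}\label{strip}
There is an absolute constant $N_0$ with the following property. Let $N\ge N_0$, and let $A$ be any monotone $N\times N$ matrix with entries in $[0,1]$. If $z$ has distance at least $N^{-1/250}$ from $[-1,0]$ and $P$ comes from the principal scaling at $z$, then
$$
H_A(z)=2\Big(\frac Ne\Big)^n\exp\Big(n\int\log(z-t)\,d\mu_A(t)\Big)\,\Delta(P)\,\big(1+O(N^{-1/10})\big),
$$
uniformly in $A$ and $z$. In particular, every zero of $H_A$ is within $N^{-1/250}$ of $[-1,0]$.
\end{thm}

\begin{proof}
We apply Lemma~\ref{gauss} with $r=1$. Since $\delta^{-4}\le N^{2/125}$, Lemmas~\ref{bounds} and~\ref{trace} give (i). Lemma~\ref{gap} gives $\sigma_2\le1-2\delta^2/5\le1-\tau$, which is (ii).

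Take $\one/\sqrt N$ as the first column of $V$. Let $\gamma^0=(\sqrt N,0,\dots,0)$ and $\Omega=\{\gamma_1>-\sqrt N\}$. On $\Omega$ we have $1+Y_i'=1+\gamma_1/\sqrt N>0$, so the sum in (iii) equals $\|Y'\|^2$. Also $|\gamma_1|\le\|Y\|$, so (iii) holds. The product $\prod_i(V\Gamma)_i$ is an even function of $\Gamma$, so $\haf(P)$ is twice the quantity in~\eqref{shift}. Now use~\eqref{HP} and Theorem~\ref{measure}.
\end{proof}

\section{Sign changes on the real axis}
\label{sec:real}

\subsection{Good scalings}

When $z$ is real, the conjugate of a scaling is also a scaling. Both contribute to the hafnian, and this makes $H_A$ oscillate. Write $u_i=e^{\ii\theta_i}$.

\begin{defn}
Let $K\ge1$. A scaling at a point $z\in[-2,2]$ is \emph{$K$-good} if
\begin{enumerate}[(a)]
\item $Nw_i\le K$ for all $i$;
\item $\sigma_3(P)\le1-1/K$;
\item the numbers $t_i=\cos^2\theta_i$ have variance $\av{t_i^2}-\av{t_i}^2\ge1/K$.
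\end{enumerate}
\end{defn}

In the next two lemmas $K$ is fixed, $N$ is large in terms of $K$, and implied constants may depend on $K$.

\begin{lem}\label{twoterm}
A $K$-good scaling satisfies $\|P\|=1$, $\|P\|_{\tr}\le L$, $\|(I+P)^{-1}\|\le2L$, and
$$
H_A(z)=4e^{-n}\re\Big(\Pi\,\Delta(P)\big(1+O(N^{-1/10})\big)\Big).
$$
\end{lem}

\begin{proof}
Let $u^+=(\cos\theta_i)$ and $u^-=(\sin\theta_i)$. By (c), both have squared norm at least $N/K$. The matrix $M$ is real and $Mu=\bar u$, so $Mu^\pm=\pm u^\pm$. With (b), this gives $\sigma_1=\sigma_2=1$. So condition (ii) of Lemma~\ref{gauss} holds with $r=2$. Condition (i) follows from (a) and Lemma~\ref{trace}.

Complete $u^\pm/\|u^\pm\|$ to a real orthonormal eigenbasis of $M$ by vectors $\phi_j$ with eigenvalues $\lambda_j$. Let $V=\diag(u_i)V_0$, where the columns of $V_0$ are $u^+/\|u^+\|$, then $-\ii u^-/\|u^-\|$, and then the vectors $\sqrt{\lambda_j}\phi_j$ in order of decreasing norm. This is a Takagi factor of $P$. The vector $\gamma^0=(\|u^+\|,\|u^-\|,0,\dots,0)$ satisfies $V\gamma^0=\one$ and $V^T\one=\gamma^0$. Define $\Omega$ by $\gamma^0+\Omega=\{\Gamma_1,\Gamma_2>0\}$.

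By~\eqref{HP} we have $H_A(z)=|\Pi|\,\E\prod_i(V_0\Gamma)_i$. This product is even in $\Gamma$, and it is conjugated if we change the signs of the coordinates belonging to negative eigenvalues. So~\eqref{shift} gives
$$
H_A(z)=4e^{-n}\re\big(\Pi\,\E[f(Y);\gamma\in\Omega]\big).
$$
It remains to check (iii). The containment holds because $\|u^\pm\|>N^{1/20}$. Put $a=\Gamma_1/\|u^+\|>0$ and $b=\Gamma_2/\|u^-\|>0$, where $\Gamma=\gamma^0+\gamma$, and let $s=\max(|a-1|,|b-1|)$. Then $\|Y'\|^2\le Ns^2$, and
$$
k_i:=|1+Y_i'|^2-1=(a^2-1)t_i+(b^2-1)(1-t_i).
$$
Let $s'=\max(|a^2-1|,|b^2-1|)$, so that $s'\le|\av{k_i}|+|a^2-b^2|$. By (c),
$$
\av{k_i^2}\ge\av{k_i}^2+\frac{(a^2-b^2)^2}{K}\ge\frac{s'^2}{2K}.
$$
Now $\big||1+Y_i'|-1\big|\ge|k_i|/(1+\max(a,b))$. Considering the cases $\max(a,b)\le2$ and $\max(a,b)>2$ shows that $s'/(1+\max(a,b))\ge s/3$. So the sum in (iii) is at least $\|Y'\|^2/(18K)\ge\tau\|Y'\|^2$.
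\end{proof}

\begin{lem}\label{window}
Suppose there is a $K$-good scaling at $z_0\in[-1,0]$, with associated value $G$, and let $\ell=N^{-1/2}$. Then $H_A$ has at least $2\ell n|\im G|/\pi-O(L)$ distinct zeros in $[z_0-\ell,z_0+\ell]$.
\end{lem}

\begin{proof}
Continue the scaling along the real axis by solving $(I+P)\zeta=-y$. As long as it is $2K$-good we have $y_i=O(1)$, so $\|\zeta\|=O(L\sqrt N)$ by Lemma~\ref{twoterm}. The rows of $P$ have norm $O(N^{-1/2})$, so $\zeta_i=-y_i-(P\zeta)_i=O(L)$. Over a distance $\ell$, then, each $x_i$ is multiplied by $1+O(L\ell)$. Consequently $G$, each $t_i$, and $P$ (in operator norm) change by $O(L\ell)=o(1)$. So the continuation exists and is $2K$-good on the whole interval.

The derivative $P'=\diag(\zeta_i)P+P\diag(\zeta_i)+xx^T$ has trace norm $O(L^2)$. Therefore $(\log\Delta(P))'=-\frac12\tr((I+P)^{-1}P')=O(L^3)$. Together with~\eqref{logder}, this shows that the argument of $\Pi\,\Delta(P)$ changes by $2\ell n\im G+O(L)$ across the interval. By Lemma~\ref{twoterm}, $H_A$ has the sign of $\Pi\,\Delta(P)$ whenever the latter is real. The intermediate value theorem finishes the proof.
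\end{proof}

\subsection{Regular points}

We will obtain good scalings as limits of principal scalings. The following condition on the entries of $A$ is what we need.

\begin{defn}
Let $0<\beta\le1$. A point $z\in[-1,0]$ is \emph{$\beta$-regular} for $A$ if there is an $\varepsilon\ge\beta$ such that
\begin{enumerate}
\item[(R1)] every column of $zJ+A$ has at least $4\varepsilon N$ entries of absolute value at least $\beta$;
\item[(R2)] at most $\varepsilon N$ diagonal entries of $zJ+A$ have absolute value less than $\beta$.
\end{enumerate}
\end{defn}

Write $w(\I)=\sum_{i\in\I}w_i$. Consider the principal scaling at $z+\ii\eta$, where $z$ is real and $\eta>0$. Since $\|M\|=1$, the sum of $w_ib_{ij}w_j$ over a block $\I\times\J$ has modulus at most $\sqrt{w(\I)w(\J)}$. Taking real parts, we see that
\begin{equation}\label{block}
w(\I)\,w(\J)\le\beta^{-2}\quad\text{if $z+a_{ij}\ge\beta$ on all of $\I\times\J$, or $z+a_{ij}\le-\beta$ on all of $\I\times\J$}.
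\end{equation}

\begin{lem}\label{mass}
If $z$ is $\beta$-regular and $0<\eta\le1$, then the principal scaling at $z+\ii\eta$ has $S\le C_\beta$, a constant depending only on $\beta$.
\end{lem}

\begin{proof}
We may assume $S\ge2/\beta^2$. Choose $j$ so that $\{1,\dots,j\}$ and $\{j,\dots,N\}$ both have weight at least $S/2$. By (R1) there is a set $\I_1$ of at least $2\varepsilon N$ rows on which $z+a_{ij}$ is always at least $\beta$, or always at most $-\beta$. By monotonicity the same inequality holds on $\I_1\times\{1,\dots,j\}$ or on $\I_1\times\{j,\dots,N\}$, respectively. So $w(\I_1)\le2/(\beta^2S)$ by~\eqref{block}.

Let $\I_2$ consist of the other indices with $|z+a_{ii}|<\beta$, and let $\I_3$ be the rest. Applying~\eqref{block} to the diagonal blocks on $\{i:z+a_{ii}\ge\beta\}$ and $\{i:z+a_{ii}\le-\beta\}$ gives $w(\I_3)\le2/\beta$. Put $p_k=\#\I_k/N$, so that $p_1\ge2\varepsilon$ and $p_2\le\varepsilon$. By~\eqref{potential} and Jensen's inequality,
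$$
-\log2\le\av{\log(Nw_i)}\le\sum_kp_k\log\frac{w(\I_k)}{p_k}
\le\log3+2\varepsilon\log\frac{2}{\beta^2S}+\varepsilon\log S+\log\frac2\beta.
$$
The coefficient of $\log S$ on the right is $-\varepsilon\le-\beta$, so $S$ is bounded.
\end{proof}

Thus at a regular point the principal scalings stay bounded as $\eta\to0$. Any limit along a sequence $\eta\to0$ will be called a \emph{boundary scaling}. It is a scaling at $z$ with $S\le C_\beta$, and $\im y_j\le0$ for all $j$ by Lemma~\ref{bounds}.

\begin{lem}\label{good}
A boundary scaling at a $\beta$-regular point with $-\im G\ge\kappa>0$ is $K$-good, where $K$ depends only on $\beta$ and $\kappa$.
\end{lem}

\begin{proof}
We use $c$ and $C$ for positive constants which depend only on $\beta$ and $\kappa$ and may change from line to line. We have $\kappa\le|G|\le S\le C$ and $|y_i|^2=N|G|w_i$, so $\av{|y_i|^2}\le C$. Also $1=|x_i(Bx)_i|\le|x_i|\sqrt{NS}$, so $Nw_i\ge c$. Put
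$$
g_i=-\im y_i\ge0,\qquad h=\frac1NBg,\qquad q_i=Nw_ih_i,\qquad v_j=\av{|a_{ij}-a_{nj}|}.
$$
The sequence $h_i$ is weakly decreasing. The scaling equations can be written as
\begin{equation}\label{recip}
G/y_j=\av{b_{ij}y_i}.
\end{equation}
Hence $\im(G/y_i)=-h_i$, and so $\im(y_i/G)=q_i/|G|$. Therefore $|q_i|\le|y_i|$, and $\av{q_i}=0$ because $\av{y_i/G}=1$. Dividing~\eqref{recip} by $G$ and taking imaginary parts gives
\begin{equation}\label{gq}
g_j=Nw_j\av{q_ia_{ij}}.
\end{equation}

Averaging~\eqref{gq} over $j$ yields $\kappa\le S\av{|q_i|}$. Since $\av{q_i}=0$ and $\av{q_i^2}\le C$, there are at least $cN$ indices with $q_i\ge c$. Since $\av{Nw_i}=S$, at least half of these have $Nw_i\le C$, and hence $h_i\ge c$. The same argument applies to $-q$. As $h$ is monotone, there are an initial interval $\I_+$ and a final interval $\I_-$, each of size at least $cN$, such that
$$
h_i,q_i\ge c\ \text{ on }\I_+\qquad\text{and}\qquad h_i,q_i\le-c\ \text{ on }\I_-.
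$$
The partial sums of $q$ rise and then fall to $0$, so $\sum_{i\le l}q_i\ge c\min(l,N-l)$. Let $d_{lj}=a_{lj}-a_{l+1,j}\ge0$, and note that $Nv_j=\sum_ld_{lj}\min(l,N-l)$. Summation by parts now gives
\begin{equation}\label{qv}
\av{q_ia_{ij}}\ge cv_j.
\end{equation}

\emph{Condition (a).} By~\eqref{gq} and~\eqref{qv}, we have $1/|y_j|\ge g_j/|y_j|^2\ge cv_j$. On the other hand,~\eqref{recip} gives $1/y_j=b_{nj}+\av{(a_{ij}-a_{nj})y_i}/G$. By (R1) and the Cauchy--Schwarz inequality,
$$
1/|y_j|\ge|b_{nj}|-C\sqrt{v_j}\ge4\beta^2-v_j-C\sqrt{v_j}.
$$
Whatever the size of $v_j$, one of these two bounds shows that $|y_j|\le C$. So $Nw_j\le C$ and $|q_j|\le C$. Returning to~\eqref{gq}, where $a_{ij}$ may be replaced by $a_{ij}-a_{nj}$, we also obtain
\begin{equation}\label{gv}
cv_j\le g_j\le Cv_j.
\end{equation}

\emph{Condition (b).} Summing by parts in both factors of~\eqref{T} gives
$$
T_{jk}=\frac1S\sum_{l,l'}d_{lj}d_{l'k}\;w(\{i\le\min(l,l')\})\;w(\{i>\max(l,l')\})\ge cv_jv_k.
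$$
The imaginary part of the second equation in~\eqref{yeq} says that $g=WTg$. So the unit vector $\phi$ proportional to $W^{-1/2}g$ satisfies $R\phi=\phi$. Since $Nw_j$ lies between $c$ and $C$ and $\av{g_i}\ge\kappa$, we have $0\le\phi_j\le Cv_j/\sqrt N$. Therefore $R-c_0\phi\phi^T$ has non-negative entries for some constant $c_0>0$. Its $j$th row vanishes when $\phi_j=0$, since then $v_j=0$ by~\eqref{gv}. On the remaining indices $\phi$ is a positive eigenvector, so the spectral radius of this matrix is $1-c_0$. Thus $\rho_2\le1-c_0$, and Lemma~\ref{gap} gives (b).

\emph{Condition (c).} Let $\chi=\arg X$. Then $y_i$ and $y_i/G$ have arguments $\theta_i+\chi$ and $\theta_i-\chi$, so
\begin{equation}\label{cos}
t_i-\cos^2\chi=-\sin(\theta_i+\chi)\sin(\theta_i-\chi)=g_ih_i/|G|.
\end{equation}
For $j\in\I_+$ and $k\in\I_-$, the symmetry of $A$ gives
$$
c\le h_j-h_k\le C\av{a_{ij}-a_{ik}}\le C\big(v_j+v_k+|a_{kj}-a_{nj}|+|a_{jk}-a_{nk}|\big).
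$$
Averaging over $j$ and $k$ shows that the sum of $v_i$ over $\I_+\cup\I_-$ is at least $cN$. By~\eqref{gv} and~\eqref{cos}, the mean of $t_i$ over $\I_+$ exceeds its mean over $\I_-$ by at least $c$. Both sets have at least $cN$ elements, so (c) follows.
\end{proof}

\begin{thm}\label{count}
Fix $\beta,\kappa>0$. Let $U\subseteq(-1,0)$ be an open set all of whose points are $\beta$-regular for $A$. Then $H_A$ has at least
$$
n\big(\mu_A(U)-\kappa\big)-O(N^{3/5})
$$
distinct real zeros within $N^{-1/2}$ of $U$. The implied constant depends only on $\beta$ and $\kappa$.
\end{thm}

\begin{proof}
By Lemma~\ref{mass}, $|G(z+\ii\eta)|\le C_\beta$ for $z\in U$ and $0<\eta\le1$. By Stieltjes inversion, $\mu_A$ is absolutely continuous on $U$, with density $\mu_A'(z)=-\pi^{-1}\lim_{\eta\to0}\im G(z+\ii\eta)$ almost everywhere. Let $U'$ be the set of points of $U$ where this limit exists and $\mu_A'(z)\ge\kappa$. Then $\mu_A(U')\ge\mu_A(U)-\kappa$.

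By Lemmas~\ref{good} and~\ref{window}, each $z\in U'$ has at least $2\ell n\mu_A'(z)-O(L)$ distinct real zeros within distance $\ell=N^{-1/2}$. Integrate this over $z\in U'$. Each zero is counted on a set of measure at most $2\ell$, and $L/\ell\le N^{3/5}$.
\end{proof}

\section{Almost all zeros are real}
\label{sec:all}

\begin{defn}
A sequence of monotone matrices $A_N$ with entries in $[0,1]$ and even sizes $N\to\infty$ is \emph{convergent} if there is a probability measure $\nu$ on $[-1,0]$, whose support contains $-1$ and $0$, with the following property. For every interval $\Lambda$, including single points, the proportion of pairs $(i,j)$ with $-a_{ij}\in\Lambda$ tends to $\nu(\Lambda)$.
\end{defn}

Fix a convergent sequence. We first show that all but countably many points are regular.

\begin{lem}\label{regular}
Let $z_0\in(-1,0)$ and $\nu(\{z_0\})=0$. Then there are a $\beta>0$ and a neighborhood of $z_0$ all of whose points are $\beta$-regular for $A_N$ when $N$ is large.
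\end{lem}

\begin{proof}
By the assumption on the support, there are $\beta_0,s>0$ such that, for large $N$, more than $2sN^2$ entries of $z_0J+A_N$ are at least $2\beta_0$, and more than $2sN^2$ are at most $-2\beta_0$. By monotonicity these include, respectively, the first and the last diagonal block of size $\lceil sN\rceil$. Put $\varepsilon=s/8$, and choose $\beta\le\min(\beta_0,\varepsilon)$ with $\nu([z_0-2\beta,z_0+2\beta])<\varepsilon^2$.

Let $z\in(-1,0)$ with $|z-z_0|<\beta$, and call an entry of $zJ+A_N$ \emph{low} if its absolute value is less than $\beta$. For large $N$, fewer than $\varepsilon^2N^2$ entries are low. The low diagonal entries span a square block of low entries, so (R2) holds.

Condition (R1) is clear for the first and last $\lceil sN\rceil$ columns. Suppose it fails for another column $j$. The low entries of that column occupy an interval of rows $[i_1,i_2]$ which omits fewer than $sN/2$ rows. The entries of $A_N$ on $[i_1,j]\times[j,i_2]$ lie between $a_{i_2j}$ and $a_{i_1j}$. So this block has at least $(sN/2)^2$ low entries, a contradiction.
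\end{proof}

At the exceptional points the measures $\mu_{A_N}$ may concentrate. The next lemma shows that when they do, there is a block of equal entries which every perfect matching must hit many times.

\begin{lem}\label{atom}
Suppose $\mu_{A_N}$ converges weakly to $\mu$, and let $z\in[-1,0]$. Then $z$ is a zero of $H_{A_N}$ of multiplicity at least $n\mu(\{z\})-o(n)$.
\end{lem}

\begin{proof}
Let $p=\mu(\{z\})>0$ and $0<\kappa<p/12$. Choose $\beta>0$ so that $\nu(\{t:0<|t-z|<\beta\})<\kappa^2/2$. Fix $\eta>0$, small in terms of $\kappa$ and $\beta$, and let $N$ be large. Take the principal scaling at $z+\ii\eta$ and define $r_i$ by $Nw_i=\eta^{-r_i}$.

By~\eqref{potential} and weak convergence, $\av{r_i}\ge p-\kappa/2$. By Lemma~\ref{bounds}, $r_i\le5$ for all $i$ and $\av{Nw_i}\le1/\eta$. So the proportion of indices with $r_i>1+\kappa$ is at most $\eta^\kappa$. Writing $\av{r_i}$ as the difference of the integrals of its two tails, we get
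$$
\frac1N\int_0^{1+\kappa}\Big(\#\{i:r_i>s\}-\#\{i:r_i<\kappa-s\}\Big)\,ds\ge\av{r_i}-5\eta^\kappa-\kappa\ge p-2\kappa.
$$
Hence for some $s$ the sets $\I=\{i:r_i>s\}$ and $\J=\{j:r_j\ge\kappa-s\}$ satisfy $\#\I+\#\J\ge(1+p-3\kappa)N$.

Let $k=\lceil\kappa N\rceil$, so that both sets have more than $4k$ elements. Any $k$-element subsets $\I'\subseteq\I$ and $\J'\subseteq\J$ satisfy $w(\I')w(\J')\ge\kappa^2\eta^{-\kappa}>\beta^{-2}$. Delete the first $k$ and the last $k$ elements from each of $\I$ and $\J$. Then $|z+a_{ij}|<\beta$ on the block that remains. For otherwise, by monotonicity, the deleted first elements or the deleted last elements would violate~\eqref{block}.

Now delete the first $k$ and last $k$ elements of each set once more. Then $z+a_{ij}=0$ on the block $\I''\times\J''$ that remains. For otherwise at least $k^2$ entries would satisfy $0<|z+a_{ij}|<\beta$, contrary to the choice of $\beta$.

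We have $\#\I''+\#\J''\ge(1+p-12\kappa)N$. So in any perfect matching at least $(p-12\kappa)N$ elements of $\I''$ have their partners in $\J''$. Thus every term of $H_{A_N}$ has at least $(p-12\kappa)n$ factors that vanish at $z$. Since $\kappa$ can be arbitrarily small, we are done.
\end{proof}

Everything is now in place for our second main theorem.

\begin{thm}\label{main}
For every convergent sequence $A_N$, all but $o(n)$ of the $n$ zeros of $H_{A_N}$, counted with multiplicity, are real.
\end{thm}

\begin{proof}
Every subsequence has a further subsequence on which $\mu_{A_N}$ converges weakly. So we may assume that $\mu_{A_N}\to\mu$. Let $Z$ be the countable set consisting of $-1$, $0$, and the atoms of $\nu$. Given $\kappa>0$, choose a finite set $Z_0\subseteq Z$ and a compact set $Z_1\subseteq[-1,0]\setminus Z$ with $\mu(Z_0)+\mu(Z_1)\ge1-\kappa$.

By Lemma~\ref{regular} and compactness, there are a $\beta>0$ and an open set $U\supseteq Z_1$, with closure disjoint from $Z_0$, whose points are all $\beta$-regular for large $N$. Here we use that regularity is preserved when $\beta$ is decreased. We have $\liminf\mu_{A_N}(U)\ge\mu(Z_1)$. So Theorem~\ref{count} gives at least $n(\mu(Z_1)-\kappa)-o(n)$ real zeros outside $Z_0$. Lemma~\ref{atom} gives at least $n\mu(Z_0)-o(n)$ more in $Z_0$. The total is at least $n(1-2\kappa)-o(n)$, and $\kappa$ was arbitrary.
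\end{proof}

\begin{cor}\label{kernel}
Let $a:(0,1)^2\to\mathbb{R}$ be any bounded symmetric function which weakly decreases in each variable, and let
$$
A_N=\Big(a\big(\tfrac{i}{N+1},\tfrac{j}{N+1}\big)\Big)_{1\le i,j\le N}.
$$
Then all but $o(n)$ of the zeros of $\haf(zJ+A_N)$ are real.
\end{cor}

\begin{proof}
This is trivial if $a$ is constant. Otherwise we may assume $\inf a=0$ and $\sup a=1$. Let $\nu$ be the distribution of $-a$ under Lebesgue measure. By monotonicity its support contains $-1$ and $0$. The sets $\{a>t\}$ and $\{a\ge t\}$ are down-sets of the square, so they are Jordan measurable, and the proportion of grid points in each tends to its area. Hence the sequence is convergent.
\end{proof}

For example, take any monotone matrix and replace each entry by an $m\times m$ block of copies, so that every row becomes a level of $m$ rows. This is the case of a step function. So the proportion of real zeros tends to $1$ as $m\to\infty$.

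\section{Other Results and Open Problems}
\label{sec:open}

\subsection{Matching polynomials with weights of both signs}

Let $m_k(A)$ be the sum, over all matchings with $k$ edges, of the product of the corresponding entries of $A$. These are the weighted rook numbers for matchings. Heilmann and Lieb~\cite{hl} proved that $\sum_km_k(A)z^{n-k}$ has only real zeros when the weights are non-negative. Asymptotically, monotonicity can take the place of their sign condition.

\begin{cor}
Let $A_N$ be as in Corollary~\ref{kernel}, where $a$ may take both signs. Then all but $o(n)$ of the zeros of $\sum_km_k(A_N)z^{n-k}$ are real.
\end{cor}

\begin{proof}
Expanding the hafnian gives $H_A(z)=\sum_km_k(A)(2n-2k-1)!!\,z^{n-k}$. A theorem of Laguerre (see~\cite{cc}) says that if $\varphi$ is in the Laguerre--P\'olya class and has only negative zeros, then $\sum_j\varphi(j)c_jz^j$ has no more non-real zeros than the real polynomial $\sum_jc_jz^j$. Take $\varphi(t)=\sqrt\pi\,2^{-t}/\Gamma(t+1/2)$, where $\Gamma$ is Euler's function. Then $\varphi(j)=1/(2j-1)!!$, and the result follows from Corollary~\ref{kernel}.
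\end{proof}

\subsection{Open Problems}

The main open problem is still Haglund's conjecture. Our theorems do not exclude a counterexample of any particular size. The exponent $1/250$ in Theorem~\ref{strip} has not been optimized. A natural intermediate goal is to replace $N^{-1/250}$ by $O(1/N)$, which is the typical spacing of the zeros.

Theorem~\ref{main} does not cover sequences in which a positive proportion of the entries cluster near one value without being equal to it. There Lemma~\ref{atom} would have to be replaced by a second analysis at the scale of the cluster. Is the number of non-real zeros $o(n)$ uniformly over all monotone matrices?

Finally, Lemma~\ref{gap} uses only that the columns of $A$ are monotone, and it holds for all weights and all sizes. Can it be made to give a new proof of the exact theorem for permanents in~\cite{bhvw}? A proof which does not change one column at a time might carry over to hafnians.

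\end{document}
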